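\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\ka}{\varkappa}
\newcommand{\tal}{{\widetilde\alpha}}
\newcommand{\tR}{\widetilde R}
\newcommand{\hI}{\widehat I}
\newcommand{\sa}{{\mathsf a}}
\newcommand{\sht}{\mathrm{sht}}
\newcommand{\lng}{\mathrm{lng}}
\DeclareMathOperator{\JK}{JK}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cone}{cone}

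\title[A Barnes contour for DAHA inner products]
{A Barnes contour for\\ DAHA inner products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simple proof of the Cherednik--Hicks theorem on the
meromorphic continuation of DAHA inner products in the compact case.
The continuation is the integral over one compact cycle, defined by an
explicit equation. This cycle is a disjoint union of tubes around
compact tori, which gives the finite sum over double affine residual
subtori with all of its terms explicit. When a parameter of the equation
goes to infinity, the sum becomes the pole decomposition. We also find
the exact range of convergence of the latter for Laurent polynomials.
\end{abstract}

\maketitle

{\small
Key words: double affine Hecke algebras; residual subtori;
Barnes integrals; Jeffrey--Kirwan residues.

MSC (2020): 20C08, 32A27, 33D52, 33D67.
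}

{\footnotesize\tableofcontents}

\section{\sc Introduction}

The inner product in the polynomial representation of a double affine
Hecke algebra (DAHA) is expressed through the functional $\int f\mu\,dx$,
where $\mu$ is the nonsymmetric Macdonald weight and the integration is
in the imaginary directions. This expression is valid for $t=q^k$ with
$\Re k>0$. The main theorem of Cherednik and Hicks
\cite[Theorem 9.1]{CH} continues it to $\Re k\le0$ in two ways: as a finite
sum of integrals over {\sf $\mu$-residual subtori}, and as an infinite sum
of residues at {\sf $\mu$-residual points}. The purpose of this paper is
to derive both from a single formula. The result is
Theorem \ref{thm:main}, for all reduced irreducible root systems and for
equal or unequal parameters.

\medskip
{\bf The contour.}
In one variable, a Barnes integral is continued by bending the contour so
that no pole crosses it. In any number of variables this can be done by
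the equation
\[
\Re x-p=N\sum_{\tal>0}\psi_\tal(x)\,\al .
\]
Here $\tal$ is an affine root with finite part $\al$, the function
$\psi_\tal$ is a bump supported near the corresponding pole of $\mu$,
$N$ is large and $p\in\R^n$ is arbitrary. Away from the poles, this is
the straight contour $\Re x=p$.

An elementary inequality shows that the solutions form a compact cycle
which misses the poles, and that its homology class does not depend on
$p$ or on the bumps. If the bumps are narrow, then the equation splits
into a tangential and a normal part near each intersection of poles. So
the cycle is already a disjoint union of tubes, and one only has to
integrate over each of them. Taking $p$ near $0$ gives the finite sum.
Letting $p\to\infty$ gives the pole decomposition.

\medskip
{\bf Earlier work.}
The existence of the finite sum was stated in \cite{Ch}, where the case of
$A_1$ is computed. The argument in \cite{CH} moves the contour in one
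variable at a time and repeats this for every residue that appears. Its
model is the residue lemma of Heckman and Opdam \cite[Lemma 3.1]{HO},
adapted to tori in \cite{O}, which is proved by induction on the dimension
and produces distributions on tempered residual cosets. Our proof of the
finite sum has no induction on the dimension and no intermediate residues,
so there are no cancellations to follow. All regions of $\Re k$ are treated
at once, and we obtain the list of subtori and the integrands in closed
form. We also supply two steps that are not written out in \cite{CH}:
the vanishing of the non-residual terms and the convergence estimates.

Several ingredients are borrowed. Placing the contour of a residual coset
over its point nearest to the origin goes back to Langlands and is basic in
\cite{HO,O}. Sums indexed by the projections of a generic point to the
flats of an arrangement occur in Paradan's form of Witten's localization;
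see \cite{SV2}. The local residues below are those of Jeffrey--Kirwan and
Brion--Vergne \cite{JK,BV}. Szenes and Vergne \cite{SV1} represented them
by cycles defined by real equations, which is the closest precedent for
our contour; the moment map equations of Higgs branch localization
\cite{BP} are similar in spirit. Mammen \cite{Ma} expresses values of the
trace of an affine Hecke algebra through such residues at residual points.
What appears to be new here is the global cycle and its splitting.

Besides standard complex analysis and differential topology, we use only
Brieskorn's theorem on hyperplane complements, recalled in
Section \ref{sec:res}. No result of \cite{CH,HO,O} is used.

\section{\sc Affine roots and residual subtori}

The notation is mostly that of \cite{CH}. Let $R\subset\R^n$ be a reduced
irreducible root system with simple roots $\al_1,\dots,\al_n$, listed in
any order, fundamental weights $\om_i$, Weyl group $W$, root lattice $Q$,
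weight lattice $P$ and coweight lattice $P^\vee$. Put
$\nu_\al=(\al,\al)/2$, normalized to be $1$ for short roots. The affine
root system $\tR$ consists of the pairs $\tal=[\al,\nu_\al j]$ with
$\al\in R$, $j\in\Z$. We call $\al$ the {\sf finite part} of $\tal$ and
write $(\tal,x)=(\al,x)+\nu_\al j$. The set $\tR_+$ is given by $j>0$, or
$j=0$ and $\al>0$. Its simple roots are $\al_1,\dots,\al_n$ and
$\al_0=[-\vartheta,1]$, where $\vartheta$ is the highest short root. Let
$\rho^\vee=\frac12\sum_{\al>0}\al^\vee$ and $h=(\rho^\vee,\vartheta)+1$.

Fix $q=e^{-1/\sa}$ with $\sa>0$. The parameters $k_\al=k_{\nu_\al}\in\CC$
depend only on the length of $\al$. We set
$\rho_k=\frac12\sum_{\al>0}k_\al\al$, $X_b=q^{(b,x)}$ and
\[
t_\al=q^{\nu_\al k_\al},\quad X_\tal=q^{(\tal,x)},\quad
u_\tal=t_\al X_\tal,\quad
\mu=\prod_{\tal\in\tR_+}\frac{1-X_\tal}{1-u_\tal}.
\]
Then $\mu$ is meromorphic on the torus
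$\TT=\CC^n/2\pi\imath\sa P^\vee$, and
\[
|u_\tal(x)|=q^{\ell_\tal(\Re x)},\quad\text{where}\quad
\ell_\tal(y)=(\tal,y)+\nu_\al\Re k_\al .
\]

Let $x_i=(x,\al_i)$ and $dx=dx_1\cdots dx_n$. For $f$ holomorphic in a
sufficiently wide strip $|\Re x|<\mathrm{const}$ in $\TT$, put
\[
I^{\imath\sa}_\upsilon(f)=
\int_{\{x\in\TT\,\mid\,\Re x=\upsilon\rho^\vee\}}f\mu\,dx .
\]
The integral $I^{im}_\upsilon(f)$ is taken over
$\upsilon\rho^\vee+\imath\R^n$ instead. In this case $f$ is holomorphic in
a strip in $\CC^n$, and $\int_{\R^n}|f(y+\imath y')|\,dy'$ is assumed to be
locally bounded in $y$. Laurent polynomials are finite linear combinations
of $X_a$, $a\in Q$.

\medskip
{\bf Flats.}
Let $H_\tal=\{u_\tal=1\}\subset\TT$. A {\sf flat} is a connected component
of an intersection of divisors $H_\tal$ with $\tal\in\tR$; the torus $\TT$
itself is included. A flat is {\sf polar} if all these $\tal$ can be taken
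positive. The real part of a flat $L$ is an affine subspace of $\R^n$,
whose normal space will be denoted by $V_L$. Translations by $P$ permute
the divisors $H_\tal$, $\tal\in\tR$. Since $\TT/P$ is compact, there are
finitely many flats modulo $P$.

\begin{definition}
Let $L$ be a polar flat of codimension $m$. Let $S_L$, respectively
$S^0_L$, be the set of finite parts of the roots $\tal>0$ such that
$u_\tal=1$, respectively $X_\tal=1$, on $L$. Put $\ka_1=|S_L|$ and
$\ka_0=|S^0_L|$. We call $L$ {\sf $\mu$-residual} if $\ka_1-\ka_0\ge m$.
We write $\mu_L$ for $\mu$ with the $\ka_1+\ka_0$ binomials that vanish
on $L$ removed.
\end{definition}

This agrees with \cite[Definition 7.1]{CH}. The parameters are assumed
sufficiently general there; let us say exactly what we need.

\medskip
{\bf The parameters.}
By Gordan's theorem, a subset of $R$ lies in an open half-space unless it
supports a relation $\sum n_\al\al=0$ with coprime positive integers
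$n_\al$. Such relations with minimal support will be called
{\sf minimal}. There are finitely many of them.

\begin{definition}
The parameter $k$ is {\sf regular} if $\prod t_\al^{n_\al}\notin q^\Z$ for
every minimal relation. It is {\sf general} if an equality
$t_\sht^{\,i}t_\lng^{\,j}=q^m$ with integers $i,j,m$ and $(i,j)\ne(0,0)$
can hold only for $m=0$ and $ij<0$. Here $t_\lng=t_\sht$ if $R$ is simply
laced.
\end{definition}

General parameters are regular. The irregular ones form a locally finite
union of complex hyperplanes. The cases $t_\lng=t_\sht$ and
$t_\lng=t_\sht^{\nu_\lng}$ are general for generic $t_\sht$.

For every $S\subset R$ lying in an open half-space, fix a vector $e_S$
with $(\al,e_S)\ge1$ for all $\al\in S$. From now on, $C=\max_S|e_S|$.

\section{\sc Local residues}\label{sec:res}

Let $S\subset R$ lie in an open half-space and span a subspace $V$ of
dimension $m$. We fix a volume form $dz$ on each such $V$; it is
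$dz_1\cdots dz_n$ for $V=\R^n$, where $z_i=(z,\al_i)$. Let $U_S$ be the
complement of the hyperplanes $(\al,z)=0$, $\al\in S$, in $V\otimes\CC$.
{\sf Brieskorn's theorem} \cite{Br}, \cite[Chapter 5]{OT} states that
$H^m(U_S,\CC)$ is spanned by the forms $dz/\prod_{\be\in B}(\be,z)$, where
$B\subset S$ runs over the bases of $V$.

Suppose that $v\in V$ is not a linear combination of fewer than $m$ roots
from $S$. A compact $m$-cycle $\gamma$ in $U_S$ is {\sf of type $v$} if,
for every basis $B\subset S$,
\begin{equation}\label{type}
\frac1{(2\pi\imath)^m}\int_\gamma\frac{dz}{\prod_{\be\in B}(\be,z)}=
\begin{cases}|\det B|^{-1}&\text{if }v\in\cone(B),\\
0&\text{otherwise.}\end{cases}
\end{equation}
The determinant is taken relative to $dz$. By Brieskorn's theorem,
(\ref{type}) determines the class of $\gamma$ in $H_m(U_S,\CC)$. For $F$
holomorphic on the part of $U_S$ near $0$, the
{\sf Jeffrey--Kirwan residue} is
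\[
\JK_v(F)=(2\pi\imath)^{-m}\int_\gamma F\,dz,
\]
where $\gamma$ is of type $v$ and is shrunk into a small ball by a
dilation; cf.\ \cite{BV,SV1}. The cycles that we need will be constructed
below. Dilations do not change the class of $\gamma$, so $\JK_v$ kills the
homogeneous functions of degree different from $-m$.

\begin{lemma}\label{lem:D}
Let $L$ be a polar flat of codimension $m$, with $S=S_L$ and $v$ as above.
If $x\in L$ is not a pole of $\mu_L$, then
\[
\JK_v\bigl(z\mapsto(f\mu)(x+z)\bigr)=D_{L,v}(f\mu_L)(x),
\]
where $D_{L,v}$ is a differential operator along $V_L$ with constant
coefficients, of order at most $\ka_1-\ka_0-m$. In particular, it is zero
unless $L$ is $\mu$-residual, and it is a constant if $\ka_1-\ka_0=m$.
This constant is $\sa^m/|\det S_L|$ if $\ka_0=0$ and $v\in\cone(S_L)$.
Only finitely many operators occur as $L$ and $v$ vary.
\end{lemma}

\begin{proof}
One has $\mu(x+z)=\mu_L(x+z)E(z)$ for
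\[
E(z)=\prod_{\al\in S_L^0}(1-q^{(\al,z)})\Big/
\prod_{\al\in S_L}(1-q^{(\al,z)}).
\]
Since $1-q^w=w/\sa+\cdots$, the function $E$ is a series of homogeneous
terms of degrees $\ge\ka_0-\ka_1$. Hence only the Taylor terms of $f\mu_L$
of degrees $\le\ka_1-\ka_0-m$ contribute. The value of the constant follows
from (\ref{type}). The operator depends only on the subsets $S_L,S_L^0$ of
$R$ and on the set of bases $B$ with $v\in\cone(B)$.
\end{proof}

{\bf Iterated residues.}
The rest of this section is needed only for the pole decomposition.
Let $F$ be meromorphic near $0\in\CC^n$ with poles on finitely many
hyperplanes through $0$ defined over $\R$, and let $y\in\R^n$. Closing the
contours $\Re z_i=y_i$ to the right, first for $z_1$, then for $z_2$ and so
on, leads to the functional
\begin{equation}\label{iter}
\Res^yF=-\sum\nolimits_H\Res^{y_H}(\res_HF).
\end{equation}
Here $H$ runs over the polar hyperplanes that meet the open ray
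$y+\R_{>0}(1,0,\dots,0)$ in a single point $y_H$, and $\res_H$ is the
residue in $z_1$. The coordinates on $H$ are $z_2,\dots,z_n$. In dimension
$0$ the functional is the identity.

Let $k$ be general and let $\xi$ be a polar flat of dimension $0$. Consider
the roots $\tal=[\al,\nu_\al j_\al]>0$ with $u_\tal(\xi)=1$. An integer
relation $\sum n_\al\al=0$ between their finite parts gives
$\prod t_\al^{n_\al}q^{n_\al\nu_\al j_\al}=1$, and so
$\sum n_\al\nu_\al j_\al=0$. Therefore these affine roots have a common
zero $\xi^\bullet\in\R^n$, which is $\Re\xi$ evaluated at $k=0$. The series
of \cite{CH} collects the iterated residues selected by the consecutive
inequalities $\Re x_i>\upsilon$, read at $k=0$. Thus it is
\begin{equation}\label{Sigma}
\Sigma^{\imath\sa}(f)=\sa^{-n}\sum\nolimits_\xi
\Res^{\upsilon\rho^\vee-\xi^\bullet}\bigl(z\mapsto(f\mu)(\xi+z)\bigr).
\end{equation}

The order of integration is encoded by one vector. Put
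$\eta=\sum_iK^i\al_i$ for a large integer $K$. If $\om\ne0$ is orthogonal
to $n-1$ independent roots, then $(\eta,\om)$ has the sign of the last
nonzero coordinate $(\om,\al_i)$. In particular, $\eta$ lies in no proper
subspace spanned by roots. The next lemma is essentially known from
\cite{JK,BV}.

\begin{lemma}\label{lem:iter}
Let $S\subset R$ span $\R^n$ and let $(\al,y)>0$ for all $\al\in S$. Then
$\Res^y=\JK_{-\eta}$ on the functions with poles on the hyperplanes of $S$.
\end{lemma}

\begin{proof}
An iterated residue is an integral over a torus in $U_S$, so it suffices to
check (\ref{type}). Adding $(\de,\de^2,\dots,\de^n)$ to $y$ for small
$\de>0$ does not change which residues are taken. We may thus assume that
the base point is off the polar hyperplanes at each step of (\ref{iter}).

Multiply the elements of a basis $B\subset S$ by nonzero real numbers so
that their sum is $-\eta$. Let $O$ be the open orthant where the rescaled
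forms are all positive. We claim that, for the rescaled basis and for $y$
in any orthant,
\[
\Res^y\frac1{\prod_{\be\in B}(\be,z)}=\frac{\mathbf 1_O(y)}{|\det B|}.
\]
At each step, the direction of the ray is orthogonal to $n-1$ independent
roots and its last nonzero coordinate is $1$. So $\eta$ increases along the
ray. As $\eta<0$ on $O$, the ray eventually stays outside $O$. Now use
induction on the dimension. A hyperplane $(\be,z)=0$ contributes to
(\ref{iter}) only if the ray crosses it in a facet of $O$. The contribution
is $1/|\det B|$ if the ray leaves $O$ there and $-1/|\det B|$ if it enters.
The number of exits minus the number of entries is $\mathbf 1_O(y)$, which
proves the claim. Finally, the point $y$ from the lemma is in $O$ exactly
when all the multipliers are positive, that is, when $-\eta$ is in the cone
of the original basis.
\end{proof}

\section{\sc The Barnes contour}

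We use a standard consequence of Sard's theorem; cf.\ \cite[\S7]{Mi}. Let
$U$ be open in $V\otimes\CC$, or in $\TT$ for $V=\R^n$, and let
$\Phi:U\to V$ be a smooth map with compact zero set. Near this set, the
fiber of $\Phi$ over a small regular value is a compact manifold. We give
it the preimage orientation, normalized so that $\Phi=\Re z$ yields the
usual orientation of $\imath V$, and call it {\sf the cycle} $\Phi=0$. Its
homology class in $U$ is well defined, and it is preserved by any homotopy
of $\Phi$ whose zeros stay in a compact subset of $U$. A system of
equations in separate variables gives the product of the cycles. For an
equation, $\Phi$ is the left-hand side minus the right-hand side.

Let $k$ be regular and choose $r\ge1$ with $|\nu\,\Re k_\nu|<r$ for all
$\nu$. For $0<\ep<\min(1,\sa)$, we say that $\tal$ is {\sf near} $x$ if
$u_\tal(x)=q^w$ with $|w|<\ep$. We take $\ep$ so small that, for every $x$,
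\emph{the finite parts of the roots near $x$ lie in an open half-space}.
This is possible, because a minimal relation between them would place a
point of the discrete set $q^\Z\prod t_\al^{n_\al}\subset\CC^*$ within
$O(\ep)$ of $1$.

Fix a smooth function $\phi$ on $[0,\infty)$ with $\phi(0)=1$, $\phi'<0$ on
$(0,1)$ and $\phi=0$ on $[1,\infty)$. Put
$\psi_\tal(x)=\phi(|w|^2/\ep^2)$ if $\tal$ is near $x$, and
$\psi_\tal(x)=0$ otherwise. For $A\subset\tR_+$ and $p\in\R^n$, let
$\Ga(A,p)$ be given by the equation
\begin{equation}\label{contour}
\Re x-p=N\sum_{\tal\in A}\psi_\tal(x)\,\al,
\quad\text{where } N>C^2(1+r+3|p|).
\end{equation}

\begin{lemma}\label{lem:contour}
(i) $\Ga(A,p)$ is a compact cycle in
$\TT_A=\TT\setminus\bigcup_{\tal\in A}H_\tal$.

(ii) If $A\subset A'$, then $\Ga(A,p)$ and $\Ga(A',p')$ are homologous in
$\TT_A$, for any choices of $\ep$ and $N$ in the two equations. This holds
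inside a strip $|\Re x|<C'(r+|p|+|p'|)$, where $C'$ depends only on $R$.

(iii) If $\ell_\tal(p)>1$ for all $\tal\in A$, then
$\Ga(A,p)=\{\Re x=p\}$.
\end{lemma}

\begin{proof}
Let $y=\Re x$ and suppose that $y-p=\sum\lambda_\tal\,\al$, where
$\lambda_\tal\ge0$ and the sum is over some positive roots near $x$. Let
$S$ be the set of their finite parts, $\sigma=\sum\lambda_\tal$, and let
$M\ge0$ be an upper bound for the numbers $\ep-\ell_\tal(p)$. Since
$\ell_\tal(y)<\ep$,
\begin{gather*}
\sigma\le(y-p,e_S)\le C|y-p|,\\
|y-p|^2=\sum\lambda_\tal\bigl(\ell_\tal(y)-\ell_\tal(p)\bigr)\le M\sigma .
\end{gather*}
Therefore
\begin{equation}\label{key}
|y-p|\le CM,\qquad \sigma\le C^2M .
\end{equation}
One can always take $M=1+r+3|p|$, because $j\ge0$ and $|\al|<3$. Then the
first inequality bounds the solutions of (\ref{contour}). The second keeps
them off $H_\tal$ for $\tal\in A$, where $\lambda_\tal=N>C^2M$. This is (i).

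The same argument applies along a linear homotopy between two equations
(\ref{contour}), provided that both values of $N$ are large enough for both
base points. Increasing $N$ is itself such a homotopy, so (ii) follows.
In (iii) we can take $M=0$, and all $\psi_\tal$ with $\tal\in A$ vanish in
a neighborhood of $\{\Re x=p\}$.
\end{proof}

\begin{proposition}\label{prop:cont}
The integral $I_0^{\imath\sa}(f)$ extends from $\Re k_\nu>0$ to a
meromorphic function $\hI(f)$ in the domain $|\nu\,\Re k_\nu|<r$, provided
that the strip for $f$ is wide enough in terms of $r$. This function is
holomorphic at every regular $k$. For such $k$ and any $p$,
\[
\hI(f)=\int_{\Ga(\tR_+,p)}f\mu\,dx,
\]
provided that the strip is also wide enough in terms of $|p|$.
\end{proposition}

\begin{proof}
Fix a strip in which Lemma \ref{lem:contour}(ii) applies to $p$ and to all
$p'$ with $|p'|\le2Cr$. In this strip $f\mu=g/\prod_{\tal\in A}(1-u_\tal)$,
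where $A$ is finite and $g$ is holomorphic in $x$ and $k$.

We apply the usual partial fraction step. If some finite parts from $A$
satisfy a minimal relation, then $1-\prod u_\tal^{n_\al}$ does not depend
on $x$ and is nonzero for regular $k$. It also belongs to the ideal
generated by the corresponding binomials $1-u_\tal$. Multiplying and
dividing by it, we split our fraction into fractions with fewer
denominators. Repeating this gives a finite sum
\[
f\mu=\sum_i\frac{F_i}{\Delta_i(k)},\qquad
F_i=\frac{g_i}{\prod_{\tal\in A_i}(1-u_\tal)} .
\]
Here $g_i$ is holomorphic, $\Delta_i$ is entire and nonzero at regular $k$,
and the set $S_i$ of finite parts from $A_i$ lies in an open half-space.

Put $p_i=2r\,e_{S_i}$. Then $\ell_\tal(p_i)>1$ for $\tal\in A_i$, so
$\int_{\Re x=p_i}F_i\,dx$ is holomorphic in $k$ in the whole domain. For
$\Re k_\nu>0$ it equals $\int_{\Re x=0}F_i\,dx$, since these $\ell_\tal$
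are positive on the segment $[0,p_i]$. For regular $k$ it equals the
integral of $F_i$ over $\Ga(\tR_+,p)$, by parts (iii) and (ii) of
Lemma \ref{lem:contour}.
\end{proof}

{\bf Splitting into tubes.}
For a flat $L$, let $c_L$ be the orthogonal projection of $p$ to $\Re L$,
and put
\[
L^p=\{x\in L\mid\Re x=c_L\},\qquad v_L=c_L-p\in V_L .
\]
The set $L^p$ is a compact torus. We call $p$ {\sf generic} if
$c_{L'}\ne c_L$ for all flats $L'\subsetneq L$. This excludes countably
many proper affine subspaces, and the condition is invariant under $P$.

Let $p$ be generic. Then $L^p$ meets only the divisors containing $L$,
since any other one would cut out a smaller flat with the same projection
of $p$. In particular, the tori $L^p$ are pairwise disjoint. Similarly, if
$L$ is polar of codimension $m$, then $v_L$ is not a combination of fewer
than $m$ roots from $S_L$, since they would cut out a larger flat with the
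same projection. Define the form $dx_L$ on $L$ by $dx=dx_L\,dz$.

\begin{theorem}\label{thm:tubes}
For regular $k$ and generic $p$,
\begin{equation}\label{main}
\hI(f)=\sum_L(2\pi\imath)^{\operatorname{codim}L}
\int_{L^p}D_{L,v_L}(f\mu_L)\,dx_L,
\end{equation}
where $L$ runs over the finitely many $\mu$-residual flats such that
$v_L\in\cone(S_L)$.
\end{theorem}

\begin{proof}
Let $\mathcal L$ be the set of all polar flats with $v_L\in\cone(S_L)$.
It is finite, because (\ref{key}) applies to the points of $L^p$ and gives
$|v_L|\le CM$ for $M=1+r+3|p|$. For small $\de$ the sets
\[
\Omega_L=\{x+z\mid x\in L,\ |\Re x-c_L|<\de,\
z\in V_L\otimes\CC,\ |z|<\de\}
\]
are disjoint tubular neighborhoods of the tori $L^p$, $L\in\mathcal L$,
and the closure of $\Omega_L$ meets only the divisors containing $L$.

Fix $N$ and let $\ep\to0$ in $\Ga=\Ga(\tR_+,p)$. The cycles stay in a fixed
compact set. Suppose that a sequence of their points converges to $x$. We
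may assume that the same positive roots are near all these points. Then $x$
lies on the divisors of these roots, and $\Re x-p$ is in the cone of their
finite parts. So $x\in L^p$ for some $L\in\mathcal L$. It follows that
$\Ga\subset\bigcup\Omega_L$ for small $\ep$.

For small $\ep$, only the bumps with $H_\tal\supset L$ are present on
$\Omega_L$, and $u_\tal(x+z)=q^{(\al,z)}$ for them. Thus (\ref{contour})
separates on $\Omega_L$ into
\begin{equation}\label{split}
\Re x=c_L,\qquad
v_L+\Re z=N\sum_{\al\in S_L}\phi\bigl(|(\al,z)|^2/\ep^2\bigr)\,\al .
\end{equation}
That is, $\Ga$ is the disjoint union of the tubes $L^p\times\gamma_L$,
where $\gamma_L\subset U_{S_L}$ is defined by the second equation. By
Fubini's theorem and Lemma \ref{lem:D}, it remains to show that $\gamma_L$
is of type $v_L$.

Given a basis $B\subset S_L$, multiply $\Re z$ and the terms with
$\al\notin B$ in (\ref{split}) by $\tau$, and let $\tau$ go from $1$ to
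$0$. As $\de$ is small, $v_L+\tau\Re z$ lies in no proper subspace of $V_L$
spanned by roots from $S_L$. So the roots with nonzero coefficients span
$V_L$ at any solution, which gives $|z|=O(\ep)$. Pairing the equation with
$e_{S_L}$, we see that the sum of the coefficients is at most
$C(|v_L|+\de)$, which is less than $N$ for small $\de$. Hence
$(\be,z)\ne0$ for $\be\in B$. The zeros therefore stay in a compact subset
of $U_B\cap\{|z|<\de\}$, and the integral in (\ref{type}) does not depend
on $\tau$.

Write $v_L=\sum_{\be\in B}\lambda_\be\be$. At $\tau=0$ the equations are
$\lambda_\be=N\phi(|(\be,z)|^2/\ep^2)$ for $\be\in B$. They have no
solutions if $v_L\notin\cone(B)$. Otherwise $0<\lambda_\be<N$, and they
define a product of circles in the coordinates $(\be,z)$. The circles are
oriented counterclockwise, because $\lambda_\be-N\phi$ increases outward
and the Gram matrix of $B$ is positive definite. This proves (\ref{type}).
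\end{proof}

\section{\sc Meromorphic continuation}

Let $W_\eta=\{w\in W\mid(\eta,w\om_i)>0\text{ for all }i\}$, and let
$\mathcal K$ be the union of the closed Weyl chambers
$\cone(w\om_1,\dots,w\om_n)$ over $w\in W_\eta$. Put
\[
d(y)=-\sum_{\al>0}\Re k_\al\,|(\al,y)|,
\]
so that $d(y)=-2\Re(w\rho_k,y)$ on the chamber of $w$. A holomorphic
function $f$ on $\TT$ is {\sf admissible} for $k$ if $|f(x)|\,q^{d(\Re x)}$
decays exponentially as $\Re x\to\infty$ within any fixed distance from
$\mathcal K$.

The following is Theorem 9.1 of \cite{CH}, with the terms and the
convergence conditions made explicit.

\begin{theorem}\label{thm:main}
Let $0<\upsilon\le1/h$, and take the simple roots in any order.

(i) The integrals $I^{\imath\sa}_\upsilon(f)$ and $I^{im}_\upsilon(f)$ are
holomorphic for $\nu\,\Re k_\nu>-\upsilon$, and they coincide with
$I^{\imath\sa}_0(f)$ and $I^{im}_0(f)$ for $\Re k_\nu>0$. They continue
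meromorphically to any $k$ if the strip for $f$ is wide enough. At every
regular $k$, the continuation is a finite sum of integrals over
$\mu$-residual subtori. For $I^{\imath\sa}$ this sum is (\ref{main}) with
small generic $p$; for $I^{im}$ each $L^p$ is replaced by its preimage in
$\CC^n$. The leading term is $I_0(f)$ whenever the contour of $I_0$ is free
of poles, that is, when no $\Re k_\nu$ is in $\Z_{\le0}$. The number of
terms tends to infinity as $\Re k_\nu\to-\infty$.

(ii) Let $k$ be general. The term of $\Sigma^{\imath\sa}(f)$ at $\xi$ is
$\sa^{-n}D_{\xi,-\eta}(f\mu_\xi)(\xi)$. It vanishes unless $\xi$ is
$\mu$-residual and $-\eta\in\cone(S_\xi)$; the latter condition involves the
order of the simple roots but not $\Re k$. If $\ka_1-\ka_0=n$, then this
term is a constant multiple of $f(\xi)\mu_\xi(\xi)$. For admissible $f$,
the series converges absolutely and
\begin{equation}\label{pole}
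\Sigma^{\imath\sa}(f)=\hI(f)/(2\pi\imath\sa)^n .
\end{equation}

(iii) For general $k$ and a Laurent polynomial $f=\sum f_aX_a$, the series
$\Sigma^{\imath\sa}(f)$ converges if and only if
\begin{equation}\label{range}
(a,w\om_i)>2\,\Re(\rho_k,\om_i)\quad
\text{whenever }f_a\ne0,\ w\in W_\eta,\ 1\le i\le n,
\end{equation}
and then $f$ is admissible. Thus the series converges when the $\Re k_\nu$
are sufficiently negative, and (\ref{pole}) holds whenever it converges.
\end{theorem}

\begin{proof}
{\sf (i).} We have $(\al_i,\upsilon\rho^\vee)=\upsilon$ for $i>0$ and
$(\al_0,\upsilon\rho^\vee)=1-\upsilon(h-1)\ge\upsilon$. Hence
\begin{equation}\label{alcove}
(\tal,\upsilon\rho^\vee)\ge\upsilon\quad\text{for all }\tal>0 .
\end{equation}
So the contour of $I^{\imath\sa}_\upsilon$ meets no pole for
$\nu\,\Re k_\nu>-\upsilon$, and it can be moved to $\Re x=0$ for
$\Re k_\nu>0$. Now apply Proposition \ref{prop:cont} and
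Theorem \ref{thm:tubes} with small $p$. The term for $L=\TT$ is
$\int_{\Re x=p}f\mu\,dx$, which is $I_0^{\imath\sa}(f)$ if there are no
poles on $\Re x=0$. The divisor $H_\tal$, $\tal>0$, has $\ka_1=1$ and
$\ka_0=0$, since $t_\al^2\notin q^\Z$. It occurs in (\ref{main}), with a
nonzero coefficient, exactly when $\ell_\tal(p)<0$. The number of such
$\tal$ grows without bound as $\Re k_\al$ decreases.

For $I^{im}$, consider $f^{per}(x)=\sum f(x+b)$, summed over
$b\in2\pi\imath\sa P^\vee$. This series converges absolutely in
$L^1_{loc}$, hence locally uniformly with all derivatives. One has
$I^{im}_\upsilon(f)=I^{\imath\sa}_\upsilon(f^{per})$, and the same for
$I_0$. Apply the above to $f^{per}$ and unfold each term of (\ref{main}).

\smallskip
{\sf (ii).} By (\ref{alcove}), all roots from $S_\xi$ are positive at
$\upsilon\rho^\vee-\xi^\bullet$. So the description of the terms follows
from Lemmas \ref{lem:iter} and \ref{lem:D}.

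To prove (\ref{pole}), fix a generic $p_0$, put $p=p_0+s\eta$ in
(\ref{main}) and let $s\to+\infty$ through the integers. If $\dim L>0$, then
$\eta\notin V_L$, so $c_L\to\infty$. If $L=\xi$ is a point, then the
direction of $v_L$ tends to that of $-\eta$. Its term is therefore
$(2\pi\imath\sa)^n$ times the corresponding term of (\ref{Sigma}) for large
$s$. We only need a summable bound for the terms, uniform in $s$. It comes
from three observations.

First, \emph{the tori $L^p$ for all flats $L$ and all $p\in p_0+P$ form
finitely many $P$-orbits}. Indeed, this is true for the flats, and
$P\cap V_L^\perp$ has finite index in the projection of $P$ to $V_L^\perp$.
Consequently, these tori have bounded volumes, the number of them over a
ball in $\R^n$ grows polynomially with the radius, and each $L^p$ is at a
distance bounded below from the divisors not containing $L$.

Second, \emph{for large $s$, all points $c_L$ occurring in (\ref{main}) are
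within the distance $Cr$ from $\mathcal K$}. Let $S=S_L$ and
$y=c_L-re_S$. For $\al\in S$ we have
$(\al,c_L)=-\nu_\al(j+\Re k_\al)<r$, so $(\al,y)<0$. If $y$ is in the
chamber of $w$, this gives $-S\subset wR_+$. Then both $y$ and
$p-c_L\in\cone(-S)$ pair nonnegatively with each $w\om_i$, and so does
their sum $p_0+s\eta-re_S$. Since $(\eta,w\om_i)\ne0$, this forces
$w\in W_\eta$ for large $s$.

Third, \emph{if $x$ is within the distance $1$ from $L$ and at least $\de$
away from the divisors not containing $L$, then}
\begin{equation}\label{size}
|\mu_L(x)|\le\mathrm{const}_\de\;q^{d(\Re x)} .
\end{equation}
Indeed, the factor of $\mu$ for $\tal$ is $1+O(|X_\tal|)$ if
$(\tal,\Re x)>r+3$, and it is $t_\al^{-1}(1+O(|X_\tal|^{-1}))$ if
$(\tal,\Re x)<-r-3$. The error terms decrease geometrically. The second
case occurs for $|(\al^\vee,\Re x)|+O(1)$ positive roots with finite part
$\pm\al$. The other factors, which contain the removed binomials, are
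bounded in number. This proves (\ref{size}). It also proves the reverse
inequality, with a positive constant, if $x$ stays away from the zeros of
$\mu_L$ as well.

By these observations, Lemma \ref{lem:D} and the Cauchy estimates, the term
of (\ref{main}) for $L$ is $O(e^{-c|c_L|})$ for some $c>0$, uniformly in
$s$. Dominated convergence, on the set of all tori from the first
observation, gives the absolute convergence and (\ref{pole}).

\smallskip
{\sf (iii).} The inequalities (\ref{range}) say that $(a,y)+d(y)$ is
positive on the edges of the chambers in $\mathcal K$. So they imply that
$f$ is admissible, and (ii) applies.

Conversely, suppose that the terms of the series tend to $0$. Take
$w\in W_\eta$ and $\xi=b+w\rho_k$, where $b=\sum b_i\,w\om_i$ with integers
$b_i>0$. Then $X_{w\al}(\xi)\in q^{(\al,\rho_k)}q^{\Z}$, and
$q^{(\al,\rho_k)}=\prod t_{\al_i}^{n_i}$ for $\al=\sum n_i\al_i$. Every root
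involves a simple root of its own length. As $k$ is general, we obtain
$S^0_\xi=\emptyset$ and $S_\xi=\{-w\al_1,\dots,-w\al_n\}$. Hence
$-\eta\in\cone(S_\xi)$, and the term at $\xi$ is $f(\xi)\mu_\xi(\xi)$.
These points lie in one $P$-orbit, so the reverse of (\ref{size}) applies
to them. Thus
\[
\sum\nolimits_af_a\,q^{(a,w\rho_k)}\,q^{(a-2\Re w\rho_k,\,b)}\to0
\quad\text{as }b\to\infty .
\]
The exponentials of $b$ in this sum are distinct. Each can be isolated by a
polynomial in the shifts $b\mapsto b+w\om_i$, so each tends to $0$. Letting
a single $b_i$ grow, we get (\ref{range}).
\end{proof}

{\bf Concluding remarks.}
{\sf (a).} By Lemma \ref{lem:iter}, the point $\upsilon\rho^\vee$ in
(\ref{Sigma}) can be replaced by any point of the open fundamental alcove
without changing any term. For instance, the algorithm in \cite{CH} drops
$\upsilon$ from the inequalities; this corresponds to the point
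$(\de,\de^2,\dots,\de^n)$ for small $\de$.

\smallskip
{\sf (b).} When $\ka_1-\ka_0>n$, the residues in (\ref{Sigma}) can involve
derivatives of $f$, so the operators $D$ cannot be replaced by constants in
general. Take $G_2$ with $t_\lng=t_\sht=t$, short simple root $\al$ and long
simple root $\be$. Put $\be_j=\be+j\al$ for $0\le j\le3$, and define
$\xi_0$ by $X_\al=1$, $X_\be=t^{-1}$. Choose $w$ with $-\eta$ in the cone of
the $w\be_j$, and $b\in P$ with all $(w\be_j,b)<0$. Then $\ka_1=4$ and
$\ka_0=1$ at $\xi=b+w\xi_0$. Let $f$ be the binomial of the numerator of
$\mu$ that vanishes at $\xi$. The identity of rational functions
\[
\frac{6\al^2}{\be_0\be_1\be_2\be_3}=
\frac1{\be_0\be_1}-\frac2{\be_1\be_2}+\frac1{\be_2\be_3}
\]
shows that the term at $\xi$ is $\frac16\mu_\xi(\xi)$ or
$-\frac13\mu_\xi(\xi)$. It is nonzero, although $f(\xi)=0$.

\smallskip
{\sf (c).} The pole decomposition in \cite{CH} is intended for functions of
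at most exponential growth in the real directions; see Sections 1 and 7
there. On $\TT$ these are the Laurent polynomials, which are covered by
(iii). Some growth condition is necessary. Let $R$ be simply laced with
$n\ge2$, let $\theta(u)=\prod_{j\ge0}(1-q^ju)(1-q^{j+1}/u)$, and let $g$ be
a high power of the product of $\theta(X_{\al-\be})$ over all pairs of
distinct roots. Then $g$ vanishes to high order at every $\xi$, so
$\Sigma^{\imath\sa}(X_ag)=0$ for all $a\in Q$ and all general $k$. However,
for $\Re k>0$ the numbers $I_0^{\imath\sa}(X_ag)$ are, up to a common
factor, the Fourier coefficients of $g\mu\ne0$.

\section{\sc Examples in type \texorpdfstring{$A$}{A}}

Let us compare the general formulas with the computations in \cite{CH}.

\medskip
{\bf The case of $A_n$.}
In the standard coordinates on $\R^{n+1}$, the first $n$ entries of $\eta$
are positive and the last one is negative. So $\mathcal K$ consists of the
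vectors whose last entry is the smallest. Equivalently,
$(y,\al_i+\cdots+\al_n)\ge0$ for all $i$. This is the closure of the sector
in \cite[Theorem 10.1]{CH}. For $A_2$, the edges of the two chambers in
$\mathcal K$ are $\om_1$, $\om_2$ and $\om_2-\om_1$. Thus
$\Sigma^{\imath\sa}(X_a)$ for $a=a_1\al_1+a_2\al_2$ converges if and only if
\[
\min(a_1,\,a_2,\,a_2-a_1)>2\,\Re k .
\]
This contains the sufficient condition for monomials in
\cite[Proposition 11.1]{CH}.

\medskip
{\bf The case of $A_1$.}
The poles are $x_1=-k-j$ for $j\ge0$ and $x_1=k+j$ for $j\ge1$. Let
$\Re k<0$ be non-integral. For small $p$, a pole occurs in (\ref{main})
exactly when $j<-\Re k$. Hence
\[
\hI(f)=I_0^{\imath\sa}(f)+2\pi\imath\sa\sum\nolimits_\xi f(\xi)\mu_\xi(\xi),
\]
summed over $\xi=-k$ and $\xi=\pm(k+j)$ with $1\le j<-\Re k$. For
$p\to+\infty$, the points that remain are $\xi=k+j$ with $j\ge1$. These are
the two expansions in \cite[Proposition 11.4]{CH}; see also \cite{Ch}.

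\end{document}
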